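\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{question}[prop]{Question}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\epsilon}{\varepsilon}

\title{On real forms with an odd power that is a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma_{n,d}(k)$ be the cone of real forms of degree $d$ in $n$ variables whose $k$-th power is a sum of squares. Blekherman, Kozhasov and Reznick asked whether this cone is convex for odd $k\geq 3$. We prove that it is not, for every such $k$ and every pair $(n,d)$ outside of Hilbert's cases, with the possible exception of $(3,6)$ and $(4,4)$. The examples come from a curve of genus two with two very small ovals. We also prove that $\Sigma_{n,d}(k)\neq\Sigma_{n,d}(k+2)$ for all odd $k$ and all $(n,d)$ outside of Hilbert's cases, which the same authors conjectured for ternary sextics. Finally, we show that their upper bound for the odd exponent needed by a sum of forms is sharp, already for quartics.
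\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a simple certificate of nonnegativity: a real form is nonnegative as soon as one of its odd powers is a sum of squares (sos). We want to know which exponents are needed and how they behave when forms are added.

Throughout, $d\geq 2$ is even. Hilbert \cite{hilbert} proved that all nonnegative forms in $\R[x_1,\dots,x_n]_d$ are sos exactly when $n\leq 2$, or $d=2$, or $(n,d)=(3,4)$. We refer to these pairs as \emph{Hilbert's cases}.

\begin{dfn}
For an odd positive integer $k$ we put
\[
\Sigma_{n,d}(k)=\{F\in\R[x_1,\dots,x_n]_d\colon F^k \text{ is sos}\}.
\]
\end{dfn}

\begin{dfn}
The \emph{exponent} $e(F)$ of a real polynomial $F$ is the least odd positive integer $k$ for which $F^k$ is sos. We set $e(F)=\infty$ when there is none.
\end{dfn}

The sets $\Sigma_{n,d}(k)$ are closed cones, since the sos cone is closed in each degree. They form a chain
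\begin{equation}\label{eq:chain}
\Sigma_{n,d}(1)\subseteq\Sigma_{n,d}(3)\subseteq\Sigma_{n,d}(5)\subseteq\dots
\end{equation}
inside the cone of nonnegative forms. In Hilbert's cases all of these cones coincide.

Stengle \cite{stengle1979} found a nonnegative ternary sextic of infinite exponent. On the other hand, Scheiderer's Positivstellensatz \cite{scheiderer} implies that every positive definite form has finite exponent. Nonnegative forms of infinite exponent are called \emph{stubborn}. They were studied systematically by Blekherman, Kozhasov and Reznick \cite{bkr}, and then on projective varieties in \cite{bbkprs}, where the stubborn ternary sextics are classified.

Much less is known about the individual members of the chain \eqref{eq:chain}. By \cite[Theorem 44]{bkr}, any two forms $F,G$ of degree $d$ satisfy
\begin{equation}\label{eq:bkr}
e(F+G)\leq e(F)+e(G)-1,
\end{equation}
and the same holds on varieties \cite[Section 2]{bbkprs}. Thus the union of the chain is convex, and adding a sum of squares never raises the exponent. In \cite[Section 1]{bkr} it is asked whether each $\Sigma_{n,d}(k)$ is convex, that is, whether $(F+G)^k$ has to be sos when $F^k$ and $G^k$ are. As far as we know, no forms with $e(F+G)>\max\{e(F),e(G)\}$ have been found so far. The same section shows that infinitely many inclusions in \eqref{eq:chain} are strict for ternary sextics, and conjectures that all of them are.

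Our main result answers the question in the negative. For every odd $k\geq3$ the cone $\Sigma_{n,d}(k)$ fails to be convex, provided that $(n,d)$ is not one of Hilbert's cases and is different from $(3,6)$ and $(4,4)$ (Theorem \ref{thm:nonconvex}). We do not decide convexity for these two pairs. In all other non-Hilbert cases it follows that $\Sigma_{n,d}(k)$ has no semidefinite representation, although membership of a single form can be tested by a semidefinite program.

We also prove the conjecture, and not only for ternary sextics. Outside of Hilbert's cases every odd positive integer is the exponent of some form (Theorem \ref{thm:strict}). Lastly, the failure of convexity is as large as it can be: if the number of variables is allowed to grow, then equality occurs in \eqref{eq:bkr} for quartics with any prescribed exponents (Theorem \ref{thm:sharp}).

As in \cite{stengle1979}, lower bounds for exponents are obtained by restriction to a subvariety. To get matching upper bounds we show that, after a small perturbation, a certificate on a subvariety extends to the ambient space with the same exponent. This is done in Section \ref{sec:lifting}, which also contains the application to \eqref{eq:bkr}. In Section \ref{sec:curves} we specialize to hyperelliptic curves, where everything becomes a question about polynomials in one variable, and we show that the chain is strict. Section \ref{sec:nonconvex} treats convexity. Two remaining questions are collected in Section \ref{sec:open}.

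\begin{rem}\label{rem:hom}
We identify forms in $\R[x_1,\dots,x_n]_d$ with polynomials of degree at most $d$ in $n-1$ variables. This identification is linear and preserves exponents.
\end{rem}

\begin{rem}\label{rem:mono}
Let $n'\geq n$ and let $d'\geq d$ be even. The linear map $F\mapsto x_1^{d'-d}F$ from $\R[x_1,\dots,x_n]_d$ to $\R[x_1,\dots,x_{n'}]_{d'}$ preserves exponents. Indeed, in an sos representation of a power of the image we may set the new variables to zero and then repeatedly divide every square by $x_1^2$. Hence it is enough to construct examples for minimal pairs $(n,d)$.
\end{rem}

\begin{rem}
All our examples can be made positive definite. If $e(F)$ is finite, then adding $\epsilon(x_1^2+\dots+x_n^2)^{d/2}$ with small $\epsilon>0$ does not change it. It does not go up by \eqref{eq:bkr}, and it does not go down because the cones $\Sigma_{n,d}(k)$ are closed.
\end{rem}

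For polynomials $g,h$ we write $g\succeq h$, or $h\preceq g$, if $g-h$ is sos.

\section{Lifting odd powers}\label{sec:lifting}

In this section we fix polynomials $\ell_1,\dots,\ell_m\in\R[x_1,\dots,x_{n-1}]$ of degree at most $d/2$, and $V\subseteq\R^{n-1}$ denotes the set of their common real zeros. The letter $k$ always stands for an odd positive integer.

\begin{dfn}
A polynomial is \emph{sos on $V$} if it agrees on $V$ with a sum of squares of polynomials. A polynomial $F$ of degree at most $d$ has a \emph{certificate of order $k$} if
\begin{equation}\label{eq:cert}
F^k=\sigma+\sum_{i=1}^m p_i\ell_i
\end{equation}
with $\sigma$ sos and $\deg p_i\leq kd-d/2$ for all $i$.
\end{dfn}

Put $\Theta=(1+x_1^2+\dots+x_{n-1}^2)^{d/2}$ and $\Lambda=\ell_1^2+\dots+\ell_m^2$. For $F$ of degree at most $d$ and $\epsilon,N>0$ we consider the polynomial
\[
F[\epsilon,N]=F+\epsilon\Theta+N\Lambda,
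\]
which again has degree at most $d$. Perturbations of this shape are familiar, see for instance \cite{lasserre}. What matters here is that both the degree and the exponent stay fixed. The first lemma is the argument of \cite[Theorem 42]{bkr} with one more term retained.

\begin{lem}\label{lem:binomial}
There is a constant $c_k>0$ such that $(F+S)^k\succeq F^k+c_kS^k$ for every polynomial $F$ and every sos polynomial $S$.
\end{lem}

\begin{proof}
The binary form $P(a,b)=((a+b)^k-a^k)/b$ of degree $k-1$ is positive definite, because $a\mapsto a^k$ is strictly increasing and $P(a,0)=ka^{k-1}$. For small $c_k>0$ the binary form $P(a,b)-c_kb^{k-1}$ is therefore nonnegative, hence sos. Substitute $(a,b)=(F,S)$ and multiply by $S$.
\end{proof}

\begin{prop}\label{prop:up}
Assume that $F$ has a certificate of order $k$ and let $\epsilon>0$. Then $F[\epsilon,N]^k$ is sos for all sufficiently large $N$.
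\end{prop}

\begin{proof}
The polynomial $\Theta^j$ is a combination, with positive integer coefficients, of the squares of all monomials of degree at most $jd/2$. Every monomial of a polynomial $p_i$ in \eqref{eq:cert} is a product $\mu\nu$ of two monomials with $\deg\mu\leq kd/2$ and $\deg\nu\leq (k-1)d/2$. For any $\delta>0$ we have
\[
\pm2\mu\nu\ell_i\preceq\delta\mu^2+\delta^{-1}\nu^2\ell_i^2\preceq\delta\Theta^k+\delta^{-1}\Theta^{k-1}\Lambda.
\]
Summing over all terms, we find $C>0$, independent of $\delta$, such that
\[
F^k\succeq-C\delta\,\Theta^k-C\delta^{-1}\Theta^{k-1}\Lambda.
\]
Now let $S=\epsilon\Theta+N\Lambda$. All terms of the binomial expansion of $S^k$ are sos, so
$S^k\succeq\epsilon^k\Theta^k+k\epsilon^{k-1}N\Theta^{k-1}\Lambda$. By Lemma \ref{lem:binomial},
\[
F[\epsilon,N]^k\succeq(c_k\epsilon^k-C\delta)\,\Theta^k+(c_kk\epsilon^{k-1}N-C\delta^{-1})\,\Theta^{k-1}\Lambda.
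\]
For $\delta=c_k\epsilon^k/C$ and large $N$ the right-hand side is sos.
\end{proof}

\begin{prop}\label{prop:down}
Let $\deg F\leq d$ and assume that $F^k$ is not sos on $V$. Then there is $\epsilon_0>0$ such that $F[\epsilon,N]^k$ is not sos for any $0<\epsilon\leq\epsilon_0$ and any $N>0$.
\end{prop}

\begin{proof}
Let $W$ be the space of functions on $V$ given by polynomials of degree at most $kd/2$, and let $D=\dim W$. If the claim fails, there are $\epsilon_j\to0$ such that $(F+\epsilon_j\Theta)^k$ is, as a function on $V$, a sum of squares of elements of $W$. After diagonalizing a Gram matrix we may write
\[
(F+\epsilon_j\Theta)^k=h_{1j}^2+\dots+h_{Dj}^2\quad\text{on }V,\qquad h_{ij}\in W.
\]
Choose a finite subset $V_0\subseteq V$ on which no nonzero element of $W$ vanishes identically. The functions $h_{ij}$ are uniformly bounded on $V_0$, hence bounded in $W$. Passing to a convergent subsequence shows that $F^k$ is sos on $V$, a contradiction.
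\end{proof}

\begin{thm}\label{thm:lifting}
Let $F_1,\dots,F_r$ have certificates of orders $k_1,\dots,k_r$. Let $\mathcal E$ be a finite set of pairs $(J,k)$, with $\emptyset\neq J\subseteq\{1,\dots,r\}$ and $k$ odd, such that $(\sum_{i\in J}F_i)^k$ is not sos on $V$. Then there are forms $G_1,\dots,G_r\in\R[x_1,\dots,x_n]_d$ with
\[
e(G_i)\leq k_i\ \text{ for all } i,\qquad e\Big(\sum_{i\in J}G_i\Big)>k\ \text{ for all }(J,k)\in\mathcal E.
\]
\end{thm}

\begin{proof}
Take $G_i=F_i[\epsilon,N]$, homogenized to degree $d$ as in Remark \ref{rem:hom}. Then
\[
\sum_{i\in J}G_i=\Big(\sum_{i\in J}F_i\Big)\big[\,|J|\epsilon,|J|N\,\big].
\]
By Proposition \ref{prop:down} we can fix $\epsilon$ so small that the second group of inequalities holds for every $N$. By Proposition \ref{prop:up} the first group holds once $N$ is large.
\end{proof}

\subsection{The exponent of a sum}
As a first application we take for $V$ a product of monomial curves.

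\begin{thm}\label{thm:sharp}
Let $k_1,\dots,k_r$ be odd positive integers and $n=1+\sum_{i=1}^r(k_i+1)$. There are quartic forms $G_1,\dots,G_r$ in $n$ variables such that
\[
e\Big(\sum_{i\in J}G_i\Big)=1+\sum_{i\in J}(k_i-1)
\]
for every nonempty $J\subseteq\{1,\dots,r\}$. In particular, for any odd $k,l$ there are quartics $F,G$ with $e(F)=k$, $e(G)=l$ and $e(F+G)=k+l-1$.
\end{thm}

\begin{proof}
Use the affine variables $x_{i,1},\dots,x_{i,k_i},y_i$ for $i=1,\dots,r$, and let $V$ be defined by the quadrics
\[
x_{i,j+1}-x_{i,1}x_{i,j}\quad(1\leq j<k_i),\qquad y_i^2-x_{i,k_i}.
\]
The polynomial $F_i=x_{i,1}$ has a certificate of order $k_i$, namely
\[
x_{i,1}^{k_i}=y_i^2-(y_i^2-x_{i,k_i})-\sum_{j=1}^{k_i-1}x_{i,1}^{k_i-1-j}(x_{i,j+1}-x_{i,1}x_{i,j}).
\]

Let $k\leq\sum_{i\in J}(k_i-1)$ be odd and suppose that $(\sum_{i\in J}F_i)^k$ is sos on $V$. The set $V$ contains the points $x_{i,j}=t_i^{2j}$, $y_i=t_i^{k_i}$ with $t\in\R^r$. Hence
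\[
\Big(\sum_{i\in J}t_i^2\Big)^k=\sum_\nu h_\nu^2,\qquad h_\nu\in A:=\R[t_1^2,t_1^{k_1},\dots,t_r^2,t_r^{k_r}],
\]
and each $h_\nu$ is a form of degree $k$ in $t$. The ring $A$ is spanned by monomials. After averaging over the sign changes of the variables, we may therefore assume that each $h_\nu$ is even or odd in each variable. Since $k$ is odd, $h_\nu$ is odd in some $t_i$. A monomial of $A$ which is odd in $t_i$ is divisible by $t_i^{k_i}$. So the right-hand side lies in the monomial ideal $(t_1^{2k_1},\dots,t_r^{2k_r})$ of $\R[t_1,\dots,t_r]$. The left-hand side does not, as it contains a monomial $\prod_{i\in J}t_i^{2a_i}$ with $\sum a_i=k$ and $0\leq a_i\leq k_i-1$. This is a contradiction.

Theorem \ref{thm:lifting} now gives forms with $e(G_i)\leq k_i$ and $e(\sum_{i\in J}G_i)\geq1+\sum_{i\in J}(k_i-1)$ for all $J$. The opposite inequality follows from \eqref{eq:bkr} by induction on $|J|$.
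\end{proof}

Taking all $k_i$ equal to $3$ we obtain the following.

\begin{cor}
The convex hull of $\Sigma_{4r+1,4}(3)$ contains a form of exponent $2r+1$.
\end{cor}

\section{Hyperelliptic curves}\label{sec:curves}

In Theorem \ref{thm:sharp} the number of variables grows with the exponents. In order to keep $(n,d)$ fixed we now work on curves $y^2=\phi(x)$, where $\phi\in\R[x]$ is monic of degree $3$ or $5$.

\begin{dfn}
We write $T(\phi)=\{\sigma_0+\sigma_1\phi\colon\sigma_0,\sigma_1\in\R[x]\text{ sos}\}$ for the preordering generated by $\phi$.
\end{dfn}

Recall that a polynomial in one variable is sos if and only if it is nonnegative. Since $\phi$ has odd degree, the leading terms of $\sigma_0$ and $\sigma_1\phi$ cannot cancel, and so
\begin{equation}\label{eq:deg}
\deg(\sigma_0+\sigma_1\phi)=\max\{\deg\sigma_0,\ \deg\sigma_1+\deg\phi\}.
\end{equation}

\begin{prop}\label{prop:models}
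Let $\phi\in\R[x]$ be monic and assume that either
\begin{itemize}
\item $\deg\phi=3$ and $(n,d)\in\{(3,6),(4,4)\}$, or
\item $\deg\phi=5$, the largest real root of $\phi$ is simple, and $(n,d)\in\{(3,8),(4,6),(5,4)\}$.
\end{itemize}
Then there are polynomials $\ell_i$ of degree at most $d/2$ in $n-1$ variables, one of which is $x$, such that the following holds for all $f\in\R[x]$ of degree at most $3$ and all odd $k$.
\begin{itemize}
\item[a)] If $f^k\in T(\phi)$, then $f$ has a certificate of order $k$.
\item[b)] If $f^k$ is sos on $V$, then $f^k\in T(\phi)$.
\end{itemize}
\end{prop}

\begin{proof}
In each case we give the $\ell_i$ together with a polynomial $Y$ such that
\begin{equation}\label{eq:Y}
\phi=Y^2+\sum_i q_i\ell_i,\qquad \deg q_i\leq\deg\phi-2.
\end{equation}

\underline{$(3,6)$}: Take $\ell_1=y^2-\phi(x)$ and $Y=y$.

\underline{$(4,4)$ and $(4,6)$}: Choose $\Phi(x,u)$ of degree $d/2$ with $\Phi(x,x^2)=\phi(x)$. Take $\ell_1=u-x^2$, $\ell_2=y^2-\Phi$ and $Y=y$. The polynomial $\Phi-\phi$ is divisible by $\ell_1$ and has degree at most $\deg\phi$, which gives \eqref{eq:Y}.

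\underline{$(5,4)$}: Choose $\Phi(x,u,v)$ of degree $2$ with $\Phi(x,x^2,x^3)=\phi(x)$. Take $\ell_1=u-x^2$, $\ell_2=v-xu$, $\ell_3=y^2-\Phi$ and $Y=y$. The polynomials $\Phi(x,u,xu)-\phi(x)$ and $\Phi(x,u,v)-\Phi(x,u,xu)$ have degree at most $5$ and are divisible by $\ell_1$ and $\ell_2$, respectively. Again \eqref{eq:Y} follows.

\underline{$(3,8)$}: Write $\phi=(x-\rho)\psi$, where $\rho$ is the largest real root. Take $\ell_1=(x-\rho)y^2-\psi(x)$ and $Y=(x-\rho)y$. Then $\phi=Y^2-(x-\rho)\ell_1$.

To prove a), let $f^k=\sigma_0+\sigma_1\phi$. Then $f^k=(\sigma_0+\sigma_1Y^2)+\sum_i\sigma_1q_i\ell_i$. By \eqref{eq:deg} and \eqref{eq:Y} we have $\deg(\sigma_1q_i)\leq3k-2$, and this is at most $kd-d/2$ because $d\geq4$.

To prove b), let $\rho$ be the largest real root of $\phi$ in all cases. Above each $x>\rho$ there are two points of $V$, and at these points $Y=\pm\sqrt{\phi(x)}$. On this part of $V$ every polynomial agrees with a function $a(x)+b(x)Y$. Here $a,b\in\R[x]$, except in the case $(3,8)$, where $a,b\in\R[x,(x-\rho)^{-1}]$. Averaging an sos representation of $f^k$ over the two points gives
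\[
f^k=\sum_j a_j^2+\phi\sum_j b_j^2\qquad\text{for }x>\rho.
\]
All summands are nonnegative for $x>\rho$, so each of them stays bounded as $x$ decreases to $\rho$. In the case $(3,8)$ the root $\rho$ is simple, and hence no $a_j$ or $b_j$ has a pole there. Thus in all cases the above is an identity in $\R[x]$, and $f^k\in T(\phi)$.
\end{proof}

\subsection{A nodal cubic}
Stubborn forms on nodal cubics are discussed in \cite[Section 3]{bbkprs}. On one such curve we can find the exact threshold for each exponent. We use Bernstein's inequality \cite[Chapter 4]{dl}: a real trigonometric polynomial $p$ of degree at most $k$ satisfies $\max|p'|\leq k\max|p|$.

\begin{prop}\label{prop:nodal}
Let $\phi=x(x-1)^2$, let $k$ be odd, and let $c=\tan^2\gamma$ with $0<\gamma<\pi/2$. Then $(x+c)^k\in T(\phi)$ if and only if $k\gamma\geq\pi/2$.
\end{prop}

\begin{proof}
Assume $(x+c)^k=\sum_j a_j^2+\phi\sum_j b_j^2$. Let $h(t)$ be the vector with entries $a_j(t^2)$ and $t(t^2-1)b_j(t^2)$. Then $\|h(t)\|^2=(t^2+c)^k$, so all entries have degree at most $k$. Moreover $h(1)=h(-1)$. The entries of
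\[
u(\theta)=c^{-k/2}\sin^k\theta\cdot h(\sqrt c\cot\theta)
\]
are trigonometric polynomials of degree at most $k$, and $\|u\|=1$. Bernstein's inequality, applied to $\langle u,v\rangle$ for all unit vectors $v$, gives $\|u'\|\leq k$. Since $\sqrt c\cot(\pm\gamma)=\pm1$ and $k$ is odd, we have $u(-\gamma)=-u(\gamma)$. A path on the unit sphere between antipodal points has length at least $\pi$. Therefore $2\gamma k\geq\pi$.

Conversely, assume first that $k\gamma=\pi/2$. As $k$ is odd, we can write $(t+i\sqrt c)^k=t\,b(t^2)+i\,a(t^2)$ with $a,b\in\R[x]$. Taking absolute values gives $(x+c)^k=a^2+xb^2$. The number $(1+i\sqrt c)^k$ has argument $k\gamma=\pi/2$, so $b(1)=0$ and $xb^2$ is $\phi$ times a square. This shows $(x+c)^k\in T(\phi)$. Larger values of $c$ are covered by Lemma \ref{lem:binomial} with $S$ a positive constant.
\end{proof}

\begin{thm}\label{thm:strict}
Assume that $(n,d)$ is not one of Hilbert's cases. Then every odd positive integer is the exponent of a form in $\R[x_1,\dots,x_n]_d$. In particular, all inclusions in \eqref{eq:chain} are strict.
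\end{thm}

\begin{proof}
By Remark \ref{rem:mono} we may assume that $(n,d)$ is $(3,6)$ or $(4,4)$. Squares have exponent $1$, so let $k\geq3$. Put $\phi=x(x-1)^2$ and $f=x+\tan^2\frac{\pi}{2k}$. By Proposition \ref{prop:nodal} we have $f^k\in T(\phi)$ and $f^{k-2}\notin T(\phi)$. By Proposition \ref{prop:models}, $f$ has a certificate of order $k$, while $f^{k-2}$ is not sos on $V$. Theorem \ref{thm:lifting} with $r=1$ yields a form of exponent $k$.
\end{proof}

\begin{example}
Let $k\geq3$ be odd. If $\epsilon>0$ is small and $N$ is large in terms of $k$ and $\epsilon$, then the sextic
\[
x+\tan^2\frac{\pi}{2k}+\epsilon(1+x^2+y^2)^3+N\big(y^2-x(x-1)^2\big)^2
\]
has exponent exactly $k$.
\end{example}

\section{Nonconvexity}\label{sec:nonconvex}

We now fix an odd integer $k\geq3$. We construct a quintic $\phi$ which is nonnegative on a half-line and on two tiny intervals around $0$ and $1$, and a family of cubics $f_{s,t}$ depending affinely on $(s,t)$. On the two intervals $f_{s,t}$ is nearly constant, with values proportional to $s$ and $t$. In a representation $f_{s,t}^k=\sigma_0+\sigma_1\phi$ the polynomial $\sigma_1$ has to be very small on both intervals. This uses up all but two of its roots, and the two intervals compete for the last pair. The outcome is the condition $s^{k/2}+t^{k/2}\geq1$, which is not convex since $k>2$. Extremal problems of Chebyshev type were used earlier for univariate preorderings by Stengle \cite{stengle1996}, in order to bound degrees.

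\subsection{A curve with two small ovals}
For even $m\geq0$ let
\[
\kappa_m=\min_w\ \max_{|x|\leq1}\,(1-x^2)w(x),
\]
where $w$ runs over the monic polynomials of degree $m$ that are nonnegative on $\R$. We are minimizing a norm over a closed subset of a finite-dimensional space, and this subset does not contain $0$. So the minimum is attained and $\kappa_m>0$. Fix a minimizer $w_m$. By rescaling, every monic nonnegative $w$ of degree $m$ satisfies
\begin{equation}\label{eq:cheb}
\max_{|x-p|\leq\alpha}\big(\alpha^2-(x-p)^2\big)w(x)\geq\kappa_m\alpha^{m+2}\qquad(p\in\R,\ \alpha>0),
\end{equation}
with equality for $w(x)=\alpha^mw_m((x-p)/\alpha)$.

Put $m_0=k-3$ and $m_1=2k-4$. Both numbers are even. For a small parameter $\eta>0$ define $\alpha,\beta>0$ by
\begin{equation}\label{eq:ab}
2\kappa_{m_0}\alpha^{m_0+2}=\kappa_{m_1}\beta^{m_1+2}=\eta^k.
\end{equation}
Then $\alpha$ and $\beta^2$ are constant multiples of $\eta^{k/(k-1)}$, so that $\alpha=o(\eta)$ and $\beta^2=o(\eta)$. Here and below, all limits are taken as $\eta\to0$ with the other parameters fixed. For $s,t>0$ we set
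\begin{align*}
\phi&=(x^2-\alpha^2)\big((x-1)^2-\beta^2\big)(x-2),\\
f_{s,t}&=x(x-1)^2+\eta\big(s(1-x)+tx\big).
\end{align*}
For small $\eta$ the set $\{\phi\geq0\}$ is the disjoint union of $I_0=[-\alpha,\alpha]$, $I_1=[1-\beta,1+\beta]$ and $[2,\infty)$. Uniformly on the two intervals we have
\begin{align}
\phi&=(2+o(1))(\alpha^2-x^2), & f_{s,t}&=(s+o(1))\eta &&\text{on }I_0,\label{eq:I0}\\
\phi&=(1+o(1))\big(\beta^2-(x-1)^2\big), & f_{s,t}&=(t+o(1))\eta &&\text{on }I_1.\label{eq:I1}
\end{align}

\begin{prop}\label{prop:necessary}
If $s^{k/2}+t^{k/2}<1$, then $f_{s,t}^k\notin T(\phi)$ for all sufficiently small $\eta$.
\end{prop}

\begin{proof}
Suppose that $f_{s,t}^k=\sigma_0+\sigma_1\phi$ with $\sigma_0,\sigma_1$ sos, along a sequence $\eta\to0$. The left-hand side is monic of odd degree $3k$. By \eqref{eq:deg}, $\sigma_1$ is monic of degree $3k-5$. On $[3,4]$ we have $0\leq\sigma_1\leq f_{s,t}^k/\phi$, so the coefficients of $\sigma_1$ are bounded. After passing to a subsequence, $\sigma_1$ converges to a monic nonnegative polynomial $\sigma$ of degree $3k-5$.

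Write $\sigma=x^\mu\tau$ with $\tau(0)\neq0$. Then $\mu$ is even and $\tau(0)>0$. Exactly $\mu$ of the complex roots of $\sigma_1$ tend to $0$. Let $w$ be the monic polynomial with these roots. It is real and nonnegative, because the real roots of $\sigma_1$ have even multiplicity, and $\sigma_1/w$ converges to $\tau$. From $\sigma_1\phi\leq f_{s,t}^k$ together with \eqref{eq:cheb}, \eqref{eq:ab} and \eqref{eq:I0} we get
\[
(\tau(0)+o(1))\,2\kappa_\mu\alpha^{\mu+2}\leq\max_{I_0}\sigma_1\phi\leq(s^k+o(1))\,2\kappa_{m_0}\alpha^{m_0+2}.
\]
Since $\alpha\to0$, this forces $\mu\geq m_0$, and also $\tau(0)\leq s^k$ if $\mu=m_0$. In either case $\sigma/x^{m_0}$ is a polynomial whose value at $0$ is at most $s^k$. The same argument on $I_1$, with \eqref{eq:I1} in place of \eqref{eq:I0}, shows that $\sigma/(x-1)^{m_1}$ is a polynomial whose value at $1$ is at most $t^k$.

As $m_0+m_1=3k-7$, it follows that
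\[
\sigma=x^{m_0}(x-1)^{m_1}q,\qquad q(0)\leq s^k,\quad q(1)\leq t^k,
\]
where $q$ is a monic nonnegative quadratic. There is $z\in\C$ with $q(x)=|x-z|^2$ for all real $x$. Hence $1\leq|z|+|1-z|\leq s^{k/2}+t^{k/2}$, contrary to the assumption.
\end{proof}

\begin{prop}\label{prop:sufficient}
Let $\frac14\leq c\leq\frac34$. If $s^{k/2}>c$ and $t^{k/2}>1-c$, then $f_{s,t}^k\in T(\phi)$ for all sufficiently small $\eta$.
\end{prop}

\begin{proof}
Write $f=f_{s,t}$ and put
\[
A=\alpha^{m_0}w_{m_0}\Big(\frac x\alpha\Big),\qquad B=\beta^{m_1}w_{m_1}\Big(\frac{x-1}{\beta}\Big),\qquad\sigma_1=AB\,(x-c)^2.
\]
The polynomials $A$ and $B$ are monic and nonnegative, and they converge to $x^{m_0}$ and $(x-1)^{m_1}$. We have to show that $\sigma_0:=f^k-\sigma_1\phi$ is nonnegative on $\R$ for small $\eta$.

Let $\lambda(x)=s(1-x)+tx$. Fix $0<\delta\leq4^{-k}/32$, independent of $\eta$, so small that $\lambda\geq s/2$ on $[-\delta,\delta]$ and $\lambda>0$ on $[1-\delta,1+\delta]$. Let $U=(-\delta,\delta)\cup(1-\delta,1+\delta)$. We distinguish three regions.

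\underline{$x\notin U$}: Both $f^k$ and $\sigma_1\phi$ are monic of degree $3k$, so $\deg\sigma_0\leq3k-1$. The limit of $\sigma_0$ is $x^{k-1}(x-1)^{2k-2}R(x)$, where
\[
R(x)=x(x-1)^2-(x-2)(x-c)^2=2cx^2+(1-4c-c^2)x+2c^2.
\]
The discriminant of $R$ equals $(1-c)^2(c^2-6c+1)$, which is negative for $\frac14\leq c\leq\frac34$. So the limit has degree exactly $3k-1$ and is positive on $\R\setminus\{0,1\}$. By continuity of roots, for small $\eta$ all real roots of $\sigma_0$ lie in $U$. Also $\sigma_0$ is positive at $-1$, $\frac12$ and $2$. Hence $\sigma_0>0$ outside of $U$.

\underline{$x\in I_0\cup I_1$}: The polynomials $A$ and $B$ give equality in \eqref{eq:cheb}. By \eqref{eq:ab}, \eqref{eq:I0} and \eqref{eq:I1},
\[
\sigma_0\geq\big(s^k-c^2+o(1)\big)\eta^k\ \text{ on }I_0,\qquad \sigma_0\geq\big(t^k-(1-c)^2+o(1)\big)\eta^k\ \text{ on }I_1.
\]
Both bounds are positive for small $\eta$.

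\underline{$x\in U\setminus(I_0\cup I_1)$}: Here $\phi(x)<0$, so there is nothing to prove if $f(x)\geq0$. Let $f(x)<0$. Then $-\delta<x<0$ and
\[
0<-f(x)=|x|(x-1)^2-\eta\lambda(x)\leq4|x|-\eta s/2.
\]
In particular $|f(x)|\leq4|x|$ and $|x|\geq\eta s/8$. Thus $\alpha/|x|\to0$ uniformly over all such points, and for small $\eta$ we get
\[
(x^2-\alpha^2)A(x)\geq\tfrac12x^{k-1}.
\]
The remaining factor of $-\sigma_1\phi$ is $B(x)(x-c)^2((x-1)^2-\beta^2)(2-x)$. On $[-1,0]$ it converges uniformly to $(x-1)^{2k-2}(x-c)^2(2-x)\geq2c^2\geq\frac18$, so it is at least $\frac1{16}$ there for small $\eta$. Altogether
\[
\sigma_0(x)\geq\tfrac1{32}x^{k-1}-4^k|x|^k\geq x^{k-1}\big(\tfrac1{32}-4^k\delta\big)\geq0.\qedhere
\]
\end{proof}

\subsection{Main result}

\begin{cor}\label{cor:univariate}
There are a monic quintic $\phi$ with five distinct real roots and cubics $f,g\in\R[x]$ such that $f^k,g^k\in T(\phi)$ and $(f+g)^k\notin T(\phi)$.
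\end{cor}

\begin{proof}
Since $k>2$, the function $c\mapsto c^{2/k}$ is strictly concave. We can therefore choose $a>(1/4)^{2/k}$ and $b>(3/4)^{2/k}$ whose mean $p=(a+b)/2$ is smaller than $(1/2)^{2/k}$. Let $f=f_{a,b}$ and $g=f_{b,a}$. For small $\eta$ we have $f^k,g^k\in T(\phi)$, by Proposition \ref{prop:sufficient} with $c=\frac14$ and $c=\frac34$. On the other hand, $f+g=2f_{p,p}$ and $2p^{k/2}<1$. So $(f+g)^k\notin T(\phi)$ for small $\eta$, by Proposition \ref{prop:necessary}.
\end{proof}

\begin{thm}\label{thm:nonconvex}
Let $k\geq3$ be odd. Assume that $(n,d)$ is not one of Hilbert's cases and that $(n,d)\notin\{(3,6),(4,4)\}$. Then there are forms $F,G\in\R[x_1,\dots,x_n]_d$ such that $F^k$ and $G^k$ are sos, but $(F+G)^k$ is not. In other words, $\Sigma_{n,d}(k)$ is not convex.
\end{thm}

\begin{proof}
Every such pair is componentwise at least one of $(3,8)$, $(4,6)$, $(5,4)$. By Remark \ref{rem:mono} it suffices to treat these three. Take $\phi,f,g$ from Corollary \ref{cor:univariate} and the equations $\ell_i$ from Proposition \ref{prop:models}. Then $f$ and $g$ have certificates of order $k$, and $(f+g)^k$ is not sos on $V$. Now apply Theorem \ref{thm:lifting} with $r=2$ and $\mathcal E=\{(\{1,2\},k)\}$.
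\end{proof}

\section{Open problems}\label{sec:open}

Our results leave the following two questions unanswered.

\begin{question}
Are the cones $\Sigma_{3,6}(k)$ and $\Sigma_{4,4}(k)$ convex for odd $k\geq3$?
\end{question}

The proof of Theorem \ref{thm:nonconvex} needs a curve of genus two defined by equations of degree $d/2$. Plane cubics and curves cut out by quadrics in three-space have genus at most one, so these two cases call for a different construction.

\begin{question}
Fix $(n,d)$. How does the largest value of $e(F+G)$, for $F,G\in\Sigma_{n,d}(k)$, grow with $k$?
\end{question}

For the pairs covered by Theorem \ref{thm:nonconvex} and $k\geq3$ this value lies between $k+2$ and $2k-1$. By Theorem \ref{thm:sharp} and Remark \ref{rem:mono} it equals $2k-1$ whenever $n\geq2k+3$ and $d\geq4$.

\end{document}
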